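# FPTAS for Counting Forests in Graphs with Large Algebraic Connectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

A forest of a graph $G=(V,E)$ is a set $F\subseteq E$ containing no cycle. We give a deterministic fully polynomial-time approximation scheme (FPTAS) for the number of forests in simple graphs whose Laplacian has a bounded number of eigenvalues below $200$. No degree bound is needed. The class contains all graphs of algebraic connectivity at least $200$, and all dense graphs, for which Annan gave a randomized scheme in 1994. We also give an FPTAS on all simple graphs for the arboreal gas in any fixed positive external field.

The partition function is real-rooted in the field, and a barrier argument shows that only boundedly many of its zeros lie near the origin. We estimate it in a strong field using the compression technique of Yin and Zhang, and then extrapolate past the exceptional zeros.

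## 1 Introduction

The *arboreal gas* is the random-forest model of statistical physics. An instance consists of a finite simple graph $G=(V,E)$, a tree weight $t>0$ and an external field $h\ge0$. Its partition function is
$$
Z_G(t,h)=\sum_{F}\ \prod_{T\in F}\bigl(t+h|T|\bigr).
$$
Here $F$ ranges over the forests of $G$, $T$ ranges over the components of $(V,F)$, including isolated vertices, and $|T|$ is the number of vertices of $T$. Thus $Z_G(1,0)$ is the number of forests. For connected $G$, the ratio $Z_G(t,0)/t$ is the Tutte polynomial at $(1+t,1)$.

Counting forests exactly is #P-hard [JVW90]. Annan [Ann94] gave a fully polynomial-time randomized approximation scheme (FPRAS) for graphs of linear minimum degree. Alon, Frieze and Welsh [AFW95] extended it to other evaluations of the Tutte polynomial. The theory of log-concave polynomials later gave an FPRAS for the independent sets of any matroid, and hence for the forests of any graph [ALOV19].

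Much less is known about *deterministic* algorithms. For matroids, convex programming gives an approximation factor exponential in the rank [AOV18], and no FPTAS is possible from an independence oracle alone [ABF94]. Polynomial interpolation [Bar16, PR17] applies to graphs of bounded maximum degree $\Delta$ when $t$ is at least a constant multiple of $\Delta$ [Sok01, JPR24], which excludes $t=1$. Polymer methods treat the random-cluster model on random regular graphs when its parameter $q$ is large [HJP23], whereas forests arise as $q\to0$. For regular graphs of large girth, the exponential growth rate of the number of forests is known [BC22]. We are not aware of an earlier FPTAS for forests in dense graphs or in random regular graphs.

We obtain an FPTAS for dense graphs, for random regular graphs of large degree, and for a much wider class defined by a single spectral condition. The existence of an FPTAS for all graphs at $h=0$ is not resolved here.

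### 1.1 Main results

**Forests.** Let $L$ be the combinatorial Laplacian of $G$. Its second smallest eigenvalue is the *algebraic connectivity* of $G$.

**Theorem 1** (Informal version of Theorem 19). *For every fixed integer $r$, there is an FPTAS for the number of forests in simple graphs whose Laplacian has at most $r$ eigenvalues smaller than $200$. In particular, there is an FPTAS for all simple graphs of algebraic connectivity at least $200$.*

The running-time exponent depends only on $r$. For a $d$-regular graph, it is enough that the second adjacency eigenvalue is at most $d-200$, so the normalized spectral gap may tend to zero. By Friedman's theorem [Fri08], this holds with high probability for a random $d$-regular graph, for each fixed $d\ge231$. We have not optimized the constant.

Dense graphs can have sparse cuts, but they have few small eigenvalues. This gives a deterministic version of Annan's theorem.

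**Corollary 2** (Dense graphs). *For every fixed $\alpha>0$, there is an FPTAS for the number of forests in simple $n$-vertex graphs of minimum degree at least $\alpha n$.*

**The arboreal gas in an external field.** A positive field removes the need for any spectral assumption.

**Theorem 3** (Informal version of Theorem 20). *For all fixed rational $t,h>0$, there is an FPTAS for $Z_G(t,h)$ on all simple graphs.*

The number $Z_G(1,1)$ counts the forests of the graph obtained by joining a new vertex to every vertex of $G$. So Theorem 3 also gives an FPTAS for forests in graphs with a dominating vertex.

### 1.2 Overview of our techniques

We keep $t$ fixed and vary $h$. The algorithm first estimates the logarithmic derivative of $Z_G(t,h)$ for large $h$, and then recovers the value at the target field.

#### 1.2.1 Counting the zeros near the origin

The fermionic representation of Caracciolo, Jacobsen, Saleur, Sokal and Sportiello [CJSSS04] expresses $Z_G$ by applying one operator $1-t\partial_u\partial_v$ per edge to a determinant. These operators preserve real stability, so the zeros in $h$ are real.

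The zeros need not stay away from the origin. A tree covering most of the $n$ vertices contributes a factor close to $t+hn$, which vanishes at $-t/n$. We therefore raise each small Laplacian eigenvalue by a rank-one perturbation and prove that the perturbed polynomial has no zero near the origin. Interlacing then allows at most one exceptional zero per perturbation.

The bound for the perturbed polynomial uses the multivariate barrier method of Marcus, Spielman and Srivastava [MSS15]. Anari and Oveis Gharan [AO14] adapted this method to the second-order operator $1-\partial_u^2$. In our setting, an edge $uv$ moves coordinate $u$ of the barrier by $O(t/\deg v)$. The total movement can be large at a vertex with many low-degree neighbors, so we bound it as a quadratic form.

#### 1.2.2 Estimating and extrapolating

In a strong field we use a quadratic recursion for connection weights. Its states include a set of previously chosen roots, so there are exponentially many of them. We follow Yin and Zhang [YZ26], who store messages as short sums of products and compress them under an auxiliary Markov chain on histories. Our task is to construct a chain that dominates the propagation of errors for arbitrary degrees. It comes from the same quadratic-form bound as the barrier.

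Extrapolation in [Bar16, YZ26] relies on a zero-free region. To pass the exceptional zeros, we guess them on a grid and test the guess against $2r$ consecutive power sums, as in Prony's method. A linear recurrence shows that every guess passing this test gives an accurate answer.

### 1.3 Organization of the paper

Section 2 collects notation and facts about stable polynomials. Section 3 bounds the number of zeros near the origin. Section 4 constructs the strong-field estimator, and Section 5 derives the counting algorithms. The appendix contains the deferred proofs.

## 2 Preliminaries

### 2.1 Notations

Throughout, $G=(V,E)$ is simple and $n=|V|$. We write $d_v$ for the degree of $v$ and $u\sim v$ for adjacency. The Laplacian satisfies $f^{\mathsf T}Lf=\sum_{uv\in E}(f_u-f_v)^2$. Eigenvalues and zeros are counted with multiplicity.

The symbol $\succeq$ denotes the positive semidefinite order. Other inequalities between vectors or matrices are entrywise. We write $\mathbf 1$ for the all-one vector, $e_u$ for a standard basis vector, $\mathbb 1[\cdot]$ for an indicator, and $A+x$ for $A\cup\{x\}$.

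An FPTAS for $Z$ is a deterministic algorithm that, given $G$ and $\varepsilon\in(0,1)$, returns a number in $[(1-\varepsilon)Z,(1+\varepsilon)Z]$ in time polynomial in $n$ and $1/\varepsilon$. Running times count bit operations.

### 2.2 Properties of the partition function

A polynomial is *stable* if it does not vanish when all its variables have positive imaginary part. It is *real stable* if it also has real coefficients. It is *multi-affine* if it has degree at most one in each variable. We use the following known results; see also the survey [Wag11].

**Fact 4.**

1. [BB08] If $M$ is real symmetric and $A_1,\dots,A_k$ are real positive semidefinite, then $\det(M+\sum_i z_iA_i)$ is real stable or identically zero.
2. Identifying variables of a real stable polynomial, or setting one to a real number, gives a real stable polynomial or zero. A univariate real stable polynomial is real-rooted.
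3. [LS81] If $f(z)+y\,g(z)$ is stable and multi-affine, then $f-\partial_vg$ is stable or zero, for each variable $z_v$.
4. [Brä07] If $q$ is real stable and multi-affine, then $\partial_uq\cdot\partial_vq\ge q\cdot\partial_u\partial_vq$ at every real point.
5. (Hermite–Kakeya–Obreschkoff) If every real linear combination of two nonzero real polynomials is real-rooted or zero, then their zeros interlace. In particular, their numbers of zeros in any half-line differ by at most one.

Fix $t>0$. For a real symmetric matrix $M$ indexed by $V$, define
$$
q_M(z)=\prod_{uv\in E}(1-t\,\partial_u\partial_v)\ \det\bigl(M+\operatorname{diag}z\bigr).
$$

**Lemma 5.** *For $u\ne v$, the operator $1-t\partial_u\partial_v$ maps multi-affine real stable polynomials to multi-affine real stable polynomials. In particular, $q_M$ is real stable.*

*Proof.* Let $q$ be multi-affine and real stable. Then $q(z)+ty\,\partial_uq(z)=q(z+ty\,e_u)$ is stable and multi-affine in $(z,y)$. By Fact 4(3), $q-t\partial_v\partial_uq$ is stable or zero. It is not zero, since it has the same top-degree part as $q$. The last claim follows from Fact 4(1). ∎

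For a vector $\mathbf h$ of fields, define $Z_G(t,\mathbf h)$ by replacing $h|T|$ with $\sum_{v\in T}h_v$. The following identity is a form of the representation in [CJSSS04]. Appendix A.1 gives a direct proof.

**Lemma 6.** $Z_G(t,\mathbf h)=q_L(\mathbf h+t\mathbf 1)$.

**Corollary 7.** *There are real numbers $\rho_1,\dots,\rho_n\ge t/n$ with*
$$
Z_G(t,h)=\prod_{i=1}^n(h+\rho_i),\qquad \sum_{i=1}^n\rho_i=nt+2|E|.
$$

*Proof.* As a polynomial in $h$, $Z_G(t,h)$ is monic of degree $n$ and has positive coefficients. It is real-rooted by Lemmas 5 and 6, so it has the stated form with $\rho_i>0$. Only forests with at most one edge contribute to the coefficient of $h^{n-1}$, which is $nt+2|E|$.

The weight of every forest has logarithmic derivative $\sum_T|T|/t=n/t$ at $h=0$. Hence $\sum_i1/\rho_i=n/t$, and each $\rho_i\ge t/n$. ∎

## 3 The Zeros Near the Origin

This section proves the following theorem.

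**Theorem 8.** *Let $\lambda\ge200\max\{t,\sqrt t\}$. If $L$ has at most $r$ eigenvalues smaller than $\lambda$, then at most $r$ of the numbers $\rho_i$ are at most $\lambda/8$.*

### 3.1 Bounding the movement of the barrier

Here and in Section 4, we work with pairs $(M,\lambda)$ of the following kind.

**Condition 1.** $M$ is real symmetric, $\lambda\ge200\max\{t,\sqrt t\}$, $M\succeq L$ and $M\succeq\lambda I$.

For such a pair, set
$$
c=3+\frac2\lambda,\qquad a_x=\frac{2c}{d_x+\lambda},\qquad \sigma_u=2t\sum_{x\sim u}a_x,\qquad Q=M-\operatorname{diag}\sigma-\frac\lambda8I. \tag{1}
$$

**Lemma 9.** *Under Condition 1, we have $Q\succeq M/2$ and $(Q^{-1})_{xx}\le a_x$ for every $x\in V$. Moreover, $4ta_ua_v\le1$ for every edge $uv$.*

*Proof.* The assumption on $\lambda$ gives $64tc=192t+128t/\lambda\le\lambda$. Let $f\in\mathbb R^V$. Using $f_u^2\le2f_x^2+2(f_u-f_x)^2$, we get
$$
\sum_u\sigma_uf_u^2=4tc\sum_x\frac{\sum_{u\sim x}f_u^2}{d_x+\lambda}
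\le4tc\Bigl(2\|f\|^2+\frac4\lambda f^{\mathsf T}Lf\Bigr)
\le\frac{24tc}{\lambda}f^{\mathsf T}Mf\le\frac38f^{\mathsf T}Mf.
$$
Since $\frac\lambda8I\preceq\frac18M$, it follows that $Q\succeq M/2$.

Next, sum the inequality $f_x^2\le2f_u^2+2(f_u-f_x)^2$ over the edges $ux$ at $x$. Their other endpoints are distinct because $G$ is simple. Therefore
$$
(d_x+\lambda)f_x^2\le(2+\lambda)\|f\|^2+2f^{\mathsf T}Lf\le c\,f^{\mathsf T}Mf\le2c\,f^{\mathsf T}Qf.
$$
Hence $(Q^{-1})_{xx}=\max_{f\ne0}f_x^2/(f^{\mathsf T}Qf)\le a_x$.

Finally, $a_x\le6/\lambda$ when $d_x\ge1$. So $4ta_ua_v\le144t/\lambda^2\le1$ for every edge $uv$. ∎

### 3.2 The barrier argument

A real point $z$ is *above the roots* of $q$ if $q(y)>0$ for all $y\ge z$. For distinct indices $u,v,x$, write
$$
\Phi_u=\frac{\partial_uq}{q},\qquad \Phi_{uv}=\frac{\partial_u\partial_vq}{q},\qquad \Phi_{uvx}=\frac{\partial_u\partial_v\partial_xq}{q},\qquad C_{uv}=\Phi_u\Phi_v-\Phi_{uv}.
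$$
We write $\Phi^q_u$ when the polynomial needs to be specified.

Suppose that $q$ is multi-affine and real stable. An affine function that is nonnegative on a half-line $[y,\infty)$ has nonnegative slope. By induction, all partial derivatives of $q$ are nonnegative above its roots. Fact 4(4) gives $C_{uv}\ge0$ there. Since $\partial_v\Phi_u=-C_{uv}$ and $\partial_u\Phi_u=-\Phi_u^2$, each $\Phi_u$ is nonincreasing in every coordinate above the roots.

**Lemma 10.** *Let $q$ be multi-affine and real stable, and let $z$ be above its roots. Suppose that $\Phi^q_x(z)\le a_x$ for all $x$, and that $4ta_ua_v\le1$ for some $u\ne v$. Put*
$$
q'=(1-t\partial_u\partial_v)q,\qquad \delta=2ta_v\,e_u+2ta_u\,e_v.
$$
*Then $z+\delta$ is above the roots of $q'$, and $\Phi^{q'}_x(z+\delta)\le a_x$ for all $x$.*

*Proof.* Let $t'=t-\delta_u\delta_v=t(1-4ta_ua_v)\in[0,t]$. Since $q$ is multi-affine, for $y\ge z$ we have
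$$
\psi(y):=\frac{q'(y+\delta)}{q(y)}=1+\delta_u\Phi_u(y)+\delta_v\Phi_v(y)-t'\Phi_{uv}(y).
$$
Throughout this region,
$$
t'\Phi_{uv}\le t\,\Phi_u\Phi_v\le\min\{\delta_u\Phi_u,\ \delta_v\Phi_v\}. \tag{2}
$$
Thus $\psi\ge1$, so $z+\delta$ is above the roots of $q'$.

We have $\Phi^{q'}_x(z+\delta)=\Phi^q_x(z)+\partial_x\psi(z)/\psi(z)$. It therefore suffices to prove $\partial_x\psi(z)\le0$ for every $x$. All quantities below are evaluated at $z$.

For $x=u$, inequality (2) gives
$$
\partial_u\psi=-\delta_u\Phi_u^2-\delta_vC_{uv}+t'\Phi_u\Phi_{uv}\le0.
$$
The case $x=v$ is symmetric.

For $x\notin\{u,v\}$, put $X=\Phi_{uv}\Phi_x-\Phi_{uvx}$. Then $\partial_x\psi=-\delta_uC_{ux}-\delta_vC_{vx}+t'X$. By the choice of $\delta$, it is enough to show
$$
X\le2\Phi_vC_{ux}+2\Phi_uC_{vx}. \tag{3}
$$
If $\Phi_u=0$, then $\Phi_{uv}=0$ and $X\le0$, so (3) holds. Otherwise, apply Fact 4(4) to the pair $v,x$ at the real point $z+se_u$, and divide by $q(z)^2$:
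$$
\begin{aligned}
0&\le(\Phi_v+s\Phi_{uv})(\Phi_x+s\Phi_{ux})-(1+s\Phi_u)(\Phi_{vx}+s\Phi_{uvx})\\
&=(1+s\Phi_u)(C_{vx}+sX)-s\,C_{ux}(\Phi_v+s\Phi_{uv}).
\end{aligned}
$$
Taking $s=-1/(2\Phi_u)$ and multiplying by $4\Phi_u$ yields
$$
X\le2\Phi_uC_{vx}+2\Phi_vC_{ux}-C_{ux}\Phi_{uv}/\Phi_u,
$$
which implies (3). ∎

**Proposition 11.** *Under Condition 1, every $z\ge-\frac\lambda8\mathbf 1$ satisfies $q_M(z)>0$ and $\partial_xq_M(z)\le a_x\,q_M(z)$ for all $x\in V$.*

*Proof.* Start with the polynomial $\det(M+\operatorname{diag}z)$ and the point $z^0=-\sigma-\frac\lambda8\mathbf 1$. The matrix $M+\operatorname{diag}z^0=Q$ is positive definite, so $z^0$ is above the roots. By Lemma 9, $\Phi_x(z^0)=(Q^{-1})_{xx}\le a_x$.

Apply Lemma 10 once for each edge. The intermediate polynomials are real stable by Lemma 5. Coordinate $u$ increases by $\sigma_u$ in total, so we end with the polynomial $q_M$ and the point $-\frac\lambda8\mathbf 1$. The monotonicity of $\Phi_x$ extends the bound to all larger points. ∎

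### 3.3 Restoring the small eigenvalues

*Proof of Theorem 8.* Let $\varphi_1,\dots,\varphi_k$, with $k\le r$, be orthonormal eigenvectors for the eigenvalues of $L$ smaller than $\lambda$. For $0\le j\le k$, define
$$
M_j=L+\lambda\sum_{i\le j}\varphi_i\varphi_i^{\mathsf T},\qquad R_j(y)=q_{M_j}(y\mathbf 1).
$$
The pair $(M_k,\lambda)$ satisfies Condition 1. By Proposition 11, $R_k$ has no zero in $[-\lambda/8,\infty)$.

Fix $1\le j\le k$. By Fact 4(1) and Lemma 5, the polynomial $q_{M_{j-1}+s\varphi_j\varphi_j^{\mathsf T}}(z)$ is real stable and multi-affine in $(z,s)$. At $z=y\mathbf 1$ it has the form $R_{j-1}(y)+sU(y)$, where $R_j=R_{j-1}+\lambda U$.

By Fact 4(2), $R_{j-1}+sU$ is real-rooted for every real $s$. Dividing by $s$ and letting $s\to\infty$, Hurwitz's theorem shows that $U$ is real-rooted or zero. So Fact 4(5) applies to $R_{j-1}$ and $R_j$.

It follows that $R_0$ has at most $k$ zeros in $[-\lambda/8,\infty)$. By Lemma 6, the zeros of $R_0$ are the numbers $t-\rho_i$. Each $\rho_i\le\lambda/8$ gives a zero in this half-line. ∎

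## 4 The Strong-Field Estimator via Compression

Define
$$
S_G(h)=\partial_h\log Z_G(t,h)=\sum_{i=1}^n\frac1{h+\rho_i}.
$$
We now estimate this quantity for large $h$, on an arbitrary simple graph.

**Theorem 12.** *There is a deterministic algorithm with the following guarantee. Given a simple graph $G$, rationals $t>0$ and $h\ge200\max\{t,1\}$, and $\eta\in(0,1)$, it computes $S_G(h)$ to additive error $\eta$. Its running time is polynomial in $n$, $1/\eta$ and the bit lengths of $t$ and $h$.*

Since $S_G$ is additive over components, we assume in this section that $G$ is connected.

### 4.1 Setting up the recursion

For $A\subseteq V$, let $\mathcal F_A$ be the set of forests in which each tree contains at most one vertex of $A$. Call a tree *free* if it contains no vertex of $A$. Define
$$
Z_A=\sum_{F\in\mathcal F_A}\ \prod_{T\text{ free}}(t+h|T|).
$$
This is the derivative of $Z_G(t,\mathbf h)$ in the variables indexed by $A$, evaluated at $\mathbf h=h\mathbf 1$. The empty forest shows that $Z_A>0$.

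For $u,v\in V$, define
$$
N_A(u,v)=\sum_{\substack{F\in\mathcal F_A\\ u,v\text{ in the same free tree}}}\ \prod_{\substack{T\text{ free}\\ v\notin T}}(t+h|T|),\qquad g_A(u,v)=\frac{N_A(u,v)}{Z_A}.
$$
These vanish when $u\in A$ or $v\in A$. For $x\notin A$ we have $N_A(x,x)=Z_{A+x}$. In particular,
$$
S_G(h)=\sum_{v\in V}g_\emptyset(v,v). \tag{4}
$$

Put $K_u=d_u+h+t$. The next identity is the Schwinger–Dyson equation for the representation of [CJSSS04]. We prove it combinatorially in Appendix A.1.

**Lemma 13.** *For all $A\subseteq V$ and $u,v\in V$,*
$$
K_u\,g_A(u,v)=\mathbb 1[u\notin A]\Bigl(\mathbb 1[u=v]+\sum_{w\sim u}g_A(w,v)+t\sum_{x\sim u}g_A(x,x)\,g_{A+x}(u,v)\Bigr).
$$

The pair $(M,\lambda)=(L+hI,h)$ satisfies Condition 1. Define $a,\sigma,Q$ by (1), so that $Q=L+\frac78hI-\operatorname{diag}\sigma$. Let $W=Q^{-1}$.

**Lemma 14.** *All entries of $W$ are positive, and $0\le g_A(u,v)\le W_{uv}$ for all $A,u,v$.*

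*Proof.* The matrix $Q$ is positive definite. For large $\gamma$, the matrix $B=\gamma I-Q$ is therefore entrywise nonnegative and has operator norm less than $\gamma$. Thus $W=\sum_{j\ge0}\gamma^{-j-1}B^j$, whose entries are positive because $G$ is connected.

By Lemma 6, $Z_G(t,\mathbf h)=q_M(\mathbf h+(t-h)\mathbf 1)$. Proposition 11 gives $\partial_xZ_G\le a_xZ_G$ for all $\mathbf h\ge h\mathbf 1$. Let the fields on $A$ tend to infinity and compare leading coefficients. This gives $Z_{A+x}\le a_xZ_A$ for $x\notin A$. Hence $g_A(x,x)\le a_x$ for all $A$ and $x$.

Let $\bar g(u,v)=\max_Ag_A(u,v)$. Lemma 13 now implies
$$
K_u\,\bar g(u,v)\le\mathbb 1[u=v]+\sum_{w\sim u}\bar g(w,v)+\tfrac12\sigma_u\,\bar g(u,v).
$$
Since $Q_{uu}\le K_u-\sigma_u/2$ and $\bar g\ge0$, we obtain $Q\bar g\le I$ entrywise. Multiplying by the nonnegative matrix $W$ gives $\bar g\le W$. ∎

For a pair $\pi=(u,v)$, define the function $f_\pi(A)=g_A(u,v)/W_{uv}\in[0,1]$. For $w,x\sim u$, set
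$$
\alpha^\pi_0=\frac{\mathbb 1[u=v]}{K_uW_{uv}},\qquad \alpha^\pi_w=\frac{W_{wv}}{K_uW_{uv}},\qquad \beta^\pi_x=\frac{t\,W_{xx}}{K_u}.
$$
Lemma 13 becomes
$$
f_\pi(A)=\mathbb 1[u\notin A]\Bigl(\alpha^\pi_0+\sum_{w\sim u}\alpha^\pi_wf_{(w,v)}(A)+\sum_{x\sim u}\beta^\pi_xf_{(x,x)}(A)\,f_\pi(A+x)\Bigr). \tag{5}
$$
The identity $QW=I$ gives $\alpha^\pi_0+\sum_w\alpha^\pi_w=Q_{uu}/K_u$. Lemma 9 gives $2\sum_x\beta^\pi_x\le\sigma_u/K_u$. Consequently,
$$
\alpha^\pi_0+\sum_{w\sim u}\alpha^\pi_w+2\sum_{x\sim u}\beta^\pi_x\le\frac{d_u+7h/8}{d_u+h+t}\le1-\frac1{8n}. \tag{6}
$$

### 4.2 The history chain and compression

By (6), the following chain is well defined. Its moves follow the three ways in which an error can enter the right side of (5).

**Definition 15** (History chain). Fix $v_0\in V$. The chain starts at $((v_0,v_0),\emptyset)$. From a state $(\pi,A)$ with $\pi=(u,v)$, it moves

- to $((w,v),A)$ with probability $\alpha^\pi_w$, for each $w\sim u$;
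- to $((x,x),A)$ with probability $\beta^\pi_x$, for each $x\sim u$;
- to $(\pi,A+x)$ with probability $\beta^\pi_x$, for each $x\sim u$.

With the remaining probability it dies. Let $\nu_{j,\pi}(A)$ be the probability that it is alive and in state $(\pi,A)$ after $j$ steps.

For $B\subseteq V$, let $\chi_B(A)=\mathbb 1[A\cap B=\emptyset]$. These functions satisfy
$$
\chi_B\,\chi_{B'}=\chi_{B\cup B'},\qquad \chi_B(A+x)=\mathbb 1[x\notin B]\,\chi_B(A). \tag{7}
$$
A *list* is an explicit sum $\sum_ic_i\chi_{B_i}$ with $c_i\ge0$ and $\sum_ic_i\le1$. Every list takes values in $[0,1]$.

The integral $\int\chi_B\,d\nu_{j,\pi}$ can be computed exactly in polynomial time. Form the $n^2\times n^2$ transition matrix on pairs, omit the moves that add a vertex of $B$, and take the appropriate entry of its $j$-th power.

We shorten lists with the greedy compression procedure of Yin and Zhang [YZ26, Section 2.2], a deterministic form of Maurey's sampling argument. A proof in our notation is in Appendix A.2.

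**Lemma 16.** *Let $\nu$ be a finite measure on the subsets of $V$, with total mass $|\nu|$. Suppose that the integrals $\int\chi_B\,d\nu$ are available. Given a list $f$ and an integer $m\ge1$, one can find a list $\hat f$ of at most $m$ terms, each with coefficient $1/m$, such that*
$$
\int|\hat f-f|\,d\nu\le|\nu|/\sqrt m.
$$
*The number of operations is polynomial in $n$, $m$ and the length of $f$.*

### 4.3 The estimator

*Proof of Theorem 12.* We have $W_{v_0v_0}\le a_{v_0}\le1$. By (4), it suffices to estimate $f_{(v_0,v_0)}(\emptyset)$ to error $\eta/n$ for each $v_0$. Set
$$
J=\lceil8n\log(2n/\eta)\rceil,\qquad m=\lceil(2nJ/\eta)^2\rceil.
$$
Let $\hat f_{J,\pi}=0$ for every pair $\pi$. For $j=J-1,\dots,0$ and every $\pi$, do the following.

1. Substitute the lists $\hat f_{j+1,\cdot}$ into the right side of (5), and expand using (7). Call the result $\tilde f_{j,\pi}$.
2. Compress $\tilde f_{j,\pi}$ by Lemma 16 with respect to $\nu_{j,\pi}$. Call the result $\hat f_{j,\pi}$.

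Return $\hat f_{0,(v_0,v_0)}(\emptyset)$. Note that $\mathbb 1[u\notin A]=\chi_{\{u\}}(A)$. By (6), $\tilde f_{j,\pi}$ is indeed a list, and it has at most $1+nm+nm^2$ terms.

To bound the error, put
$$
D_{j,\pi}=|\hat f_{j,\pi}-f_\pi|,\qquad \mathcal E_j=\sum_\pi\int D_{j,\pi}\,d\nu_{j,\pi}.
$$
All the functions involved take values in $[0,1]$. So for $\pi=(u,v)$, equation (5) gives
$$
|\tilde f_{j,\pi}(A)-f_\pi(A)|\le\sum_{w\sim u}\alpha^\pi_wD_{j+1,(w,v)}(A)+\sum_{x\sim u}\beta^\pi_x\Bigl(D_{j+1,(x,x)}(A)+D_{j+1,\pi}(A+x)\Bigr).
$$
Integrate against $\nu_{j,\pi}$ and sum over $\pi$. By Definition 15, the right side becomes exactly $\mathcal E_{j+1}$. Compression adds at most $\sum_\pi|\nu_{j,\pi}|/\sqrt m\le1/\sqrt m$. Hence $\mathcal E_j\le\mathcal E_{j+1}+1/\sqrt m$.

The terminal error $\mathcal E_J$ is at most the probability of surviving $J$ steps. By (6),
$$
\mathcal E_0\le\Bigl(1-\frac1{8n}\Bigr)^J+\frac J{\sqrt m}\le\frac\eta n.
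$$
The chain starts at a single state, so $\mathcal E_0$ is the error of the returned value.

The algorithm makes $n^2J$ compressions of polynomial-size lists. The entries of $W$ and of the required matrix powers are rationals of polynomial bit length. Each compression resets all coefficients to $1/m$. The bit complexity is therefore polynomial. ∎

## 5 Approximate Counting

Fix rationals $t>0$ and $h\ge0$, where $h$ is now the target field. Put
$$
\ell=200\max\{t,1\},\qquad h_0=h+\ell,\qquad y_i=\frac{\ell}{h_0+\rho_i}\in(0,1),\qquad p_j=\sum_{i=1}^ny_i^j.
$$
By Corollary 7,
$$
\log Z_G(t,h)=\log Z_G(t,h_0)+\sum_{i=1}^n\log(1-y_i). \tag{8}
$$
Numerical integration and interpolation turn Theorem 12 into the following estimates. The proof is in Appendix A.2.

**Lemma 17.** *For $\eta\in(0,1)$, one can compute $\log Z_G(t,h_0)$ to additive error $\eta$ in time $\operatorname{poly}(n/\eta)$. One can compute $p_1,\dots,p_k$, each to additive error $\eta$, in time $2^{O(k)}\operatorname{poly}(n/\eta)$.*

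The next proposition allows a bounded number of zeros close to the target.

**Proposition 18.** *Fix also a rational $\kappa>0$ and an integer $r\ge0$. There is an FPTAS for $Z_G(t,h)$ on the simple graphs for which at most $r$ of the numbers $h+\rho_i$ are smaller than $\kappa$.*

*Proof.* Order the $y_i$ decreasingly, padding with zeros if $n<r$. Put
$$
b=\frac{\ell}{\ell+\kappa},\qquad \Gamma=1+\frac{n\ell}t,\qquad \eta=\frac{\varepsilon}{96(r+1)(2\Gamma)^{2r}}.
$$
By assumption, $y_i\le b$ for $i>r$. By Corollary 7, $y_i\le1-1/\Gamma$ for all $i$. Let $k$ be the least positive integer with $nb^k/(1-b)\le\eta$. Then
$$
\sum_{j\ge k}\ \sum_{i>r}y_i^j\le\eta. \tag{9}
$$

Let $\mathcal Y$ be the set of multiples of $\eta/((r+1)(k+2r))$ in $[0,1-1/\Gamma]$. The algorithm has three steps.

1. Compute estimates $\hat p_j$ of $p_j$ for $j\le k+2r$, each with error at most $\eta/k$.
2. Search for a tuple $(\hat y_1,\dots,\hat y_r)\in\mathcal Y^r$ such that
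$$
\Bigl|\hat p_j-\sum_{i\le r}\hat y_i^{\,j}\Bigr|\le3\eta\qquad\text{for }k\le j<k+2r. \tag{10}
$$
3. For any such tuple, compute
$$
\Lambda=\sum_{i\le r}\log(1-\hat y_i)-\sum_{j=1}^{k-1}\frac1j\Bigl(\hat p_j-\sum_{i\le r}\hat y_i^{\,j}\Bigr).
$$

The search succeeds. Rounding $y_1,\dots,y_r$ down to $\mathcal Y$ changes their $j$-th power sum by at most $\eta$ for $j\le k+2r$. Together with (9) and the accuracy of $\hat p_j$, this gives (10).

Now take any tuple satisfying (10), and let $\xi_j=\sum_{i\le r}(y_i^j-\hat y_i^{\,j})$. By (9) and (10), $|\xi_j|\le5\eta$ for $k\le j<k+2r$. Summing geometric series gives
$$
\sum_{j\ge0}\xi_{k+j}z^j=\frac{P(z)}{D(z)},\qquad D(z)=\prod_{i\le r}(1-y_iz)(1-\hat y_iz),\qquad \deg P<2r.
$$
So $P$ is the truncation of $D(z)\sum_{j<2r}\xi_{k+j}z^j$ to degrees below $2r$. The absolute values of its coefficients sum to at most $4^r\cdot10r\eta$. The power series $1/D$ has nonnegative coefficients, with sum $1/D(1)\le\Gamma^{2r}$. Therefore
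$$
\sum_{j\ge k}|\xi_j|\le10r(2\Gamma)^{2r}\eta. \tag{11}
$$

Expanding the logarithms, we have
$$
\sum_i\log(1-y_i)=\sum_{i\le r}\log(1-\hat y_i)-\sum_{j\ge1}\frac1j\Bigl(p_j-\sum_{i\le r}\hat y_i^{\,j}\Bigr).
$$
Replacing $p_j$ by $\hat p_j$ for $j<k$ changes the right side by at most $\eta$. The terms with $j\ge k$ are bounded by (9) and (11). Thus
$$
\Bigl|\Lambda-\sum_i\log(1-y_i)\Bigr|\le2\eta+10r(2\Gamma)^{2r}\eta\le\frac\varepsilon8.
$$
Add to $\Lambda$ an estimate of $\log Z_G(t,h_0)$ with error at most $\varepsilon/8$. By (8), the sum is within $\varepsilon/4$ of $\log Z_G(t,h)$. Evaluating the logarithms and the final exponential to sufficient precision gives relative error at most $\varepsilon$.

For fixed $t,h,\kappa,r$, the number $1/\eta$ is polynomial in $n/\varepsilon$, and $k=O(\log(2n/\varepsilon))$. So Lemma 17 and the search over $\mathcal Y^r$ both take polynomial time. ∎

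The main theorems follow.

**Theorem 19.** *Fix a rational $t>0$ and an integer $r\ge1$. There is a deterministic algorithm with the following guarantee. Its input is $\varepsilon\in(0,1)$ and a simple graph $G$ whose Laplacian has at most $r$ eigenvalues smaller than $200\max\{t,\sqrt t\}$. It outputs $\hat Z$ with*
$$
(1-\varepsilon)Z_G(t,0)\le\hat Z\le(1+\varepsilon)Z_G(t,0)
$$
*in time $(2n/\varepsilon)^{O_{t,r}(1)}$.*

*Proof.* By Theorem 8, at most $r$ of the $\rho_i$ are smaller than $25t$. Apply Proposition 18 with $h=0$ and $\kappa=25t$. ∎

**Theorem 20.** *Fix rationals $t,h>0$. There is a deterministic algorithm that, given any simple graph $G$ and $\varepsilon\in(0,1)$, approximates $Z_G(t,h)$ to relative error $\varepsilon$ in time $(2n/\varepsilon)^{O_{t,h}(1)}$.*

*Proof.* All $\rho_i$ are positive, so Proposition 18 applies with $r=0$ and $\kappa=h$. ∎

*Proof of Corollary 2.* Graphs with $n<400/\alpha$ are handled by enumeration, so assume $\alpha n\ge400$. Let $D=\operatorname{diag}(d_v)$ and $B=I-D^{-1/2}LD^{-1/2}$. Then
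$$
\operatorname{tr}B^2=\sum_u\sum_{v\sim u}\frac1{d_ud_v}\le\frac1\alpha.
$$
Hence at most $4/\alpha$ eigenvalues of $B$ exceed $1/2$. On a subspace of codimension at most $4/\alpha$, we therefore have
$$
f^{\mathsf T}Lf\ge\tfrac12f^{\mathsf T}Df\ge200\|f\|^2.
$$
By the min-max principle, $L$ has at most $4/\alpha$ eigenvalues smaller than $200$. Apply Theorem 19 with $t=1$. ∎

## A Omitted Proofs

### A.1 Proofs of the forest identities

*Proof of Lemma 6.* Let $\tau(R)$ be the number of forests with exactly one vertex of $R$ in each tree. By the matrix-tree theorem [Cha82], $\tau(R)$ is the principal minor of $L$ on $V\setminus R$. Thus
$$
\det(L+\operatorname{diag}z)=\sum_{R\subseteq V}\tau(R)\prod_{v\in R}z_v.
$$
This polynomial is multi-affine, so only matchings contribute when $\prod_{uv\in E}(1-t\partial_u\partial_v)$ is expanded. Writing $V(Y)$ for the vertices covered by a matching $Y$, we obtain
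$$
q_L(z)=\sum_{Y}(-t)^{|Y|}\sum_{R\subseteq V\setminus V(Y)}\tau\bigl(R\cup V(Y)\bigr)\prod_{v\in R}z_v.
$$
Add the edges of $Y$ to a forest counted by $\tau(R\cup V(Y))$. The result is a forest in which each tree carries exactly one mark, either a vertex of $R$ or an edge of $Y$. Deleting the marked edges inverts this map.

Summing over the possible marks of a tree $T$ gives $\sum_{v\in T}z_v-t(|T|-1)$. At $z=\mathbf h+t\mathbf 1$ this equals $t+\sum_{v\in T}h_v$. ∎

*Proof of Lemma 13.* Both sides vanish if $u\in A$ or $v\in A$, so assume $u,v\notin A$. After multiplication by $Z_A$, the claim reads
$$
(h+t)N_A(u,v)+\sum_{w\sim u}\bigl(N_A(u,v)-N_A(w,v)\bigr)-t\sum_{\substack{x\sim u\\ x\notin A}}N_{A+x}(u,v)=\mathbb 1[u=v]\,Z_A. \tag{12}
$$

In the difference $N_A(u,v)-N_A(w,v)$, the forests whose tree at $v$ contains both $u$ and $w$ cancel. In each remaining forest, the tree at $v$ is free and contains exactly one of them. The sign is positive if it contains $u$ and negative if it contains $w$.

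Add the edge $uw$ to each of these forests. Likewise, add $ux$ to each forest counted by $N_{A+x}(u,v)$; the merged tree then avoids $A$. Every term on the left of (12) is now assigned to a forest $F\in\mathcal F_A$ in which $u$ and $v$ lie in a common tree $T$.

Fix such an $F$, and factor out the weights of its free trees other than $T$. We compute the remaining coefficient. Call the components of $T-u$ *branches*. The added edge, when there is one, joins $u$ to a branch.

*Case 1: $T$ contains a vertex of $A$.* Let $B_A$ be the branch containing that vertex. Only the middle sum of (12) contributes.

- A positive term must cut off $B_A$ and leave $v$ with $u$. It contributes $1$ exactly when $v\notin B_A$.
- A negative term must cut off a free branch containing $v$. It contributes $-1$ exactly when $v\ne u$ and $v\notin B_A$.

The coefficient is therefore $\mathbb 1[u=v]$.

*Case 2: $T$ is free.* Let $k$ be the number of branches. If $u=v$, the coefficient is
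$$
(h+t)+\sum_B(t+h|B|)-tk=t+h|T|.
$$
If $u\ne v$, let $B_v$ be the branch containing $v$. The coefficient is
$$
(h+t)+\sum_{B\ne B_v}(t+h|B|)-\bigl(t+h(|T|-|B_v|)\bigr)-t(k-1)=0.
$$

In both cases, the coefficient agrees with that on the right of (12). ∎

### A.2 Proofs of the algorithmic lemmas

*Proof of Lemma 16.* Write $f=\sum_ic_i\chi_{B_i}$. Let $\phi$ be a random function equal to $\chi_{B_i}$ with probability $c_i$, and to $0$ with the remaining probability. Then $\mathbf E\phi=f$ and $0\le\phi\le1$. For every function $U$, in the norm of $L^2(\nu)$,
$$
\mathbf E\|U+\phi-f\|^2=\|U\|^2+\mathbf E\|\phi-f\|^2\le\|U\|^2+|\nu|.
$$
Choose $\phi_1,\dots,\phi_m$ in turn from $0$ and the $\chi_{B_i}$, where $\phi_j$ minimizes $\|\sum_{i\le j}(\phi_i-f)\|^2$. By (7), these norms can be computed from the integrals of the functions $\chi_{B_i\cup B_{i'}}$.

Each step increases the squared norm by at most $|\nu|$. So $\hat f=\frac1m\sum_j\phi_j$ satisfies $\|\hat f-f\|^2\le|\nu|/m$. The Cauchy–Schwarz inequality gives the claim. ∎

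*Proof of Lemma 17.* Let $H=h_0+4(nt+2|E|)/\eta$. By Corollary 7,
$$
0\le\log Z_G(t,H)-n\log H\le\frac\eta4,\qquad \log Z_G(t,h_0)=\log Z_G(t,H)-\int_{h_0}^HS_G(s)\,ds.
$$
On $[h_0,H]$, the function $S_G$ is decreasing and lies in $[0,n]$. A Riemann sum with mesh at most $\eta/(4n)$ therefore approximates the integral to within $\eta/4$. Evaluating $S_G$ at its polynomially many nodes to error $\eta/(4H)$ by Theorem 12 proves the first claim.

For the second claim, consider
$$
\theta(z)=\sum_{i=1}^n\frac{y_i}{1-zy_i}=\ell\,S_G(h_0-\ell z),
$$
whose Taylor series at $0$ is $\sum_{j\ge0}p_{j+1}z^j$. Theorem 12 estimates $\theta(z)$ at rational points $z\le0$. Put
$$
m=2k+\lceil\log_2(2n/\eta)\rceil,\qquad z_l=-\frac l{8m}\quad(0\le l<m),\qquad \omega(z)=\prod_{l}(z-z_l).
$$
Let $P$ be the polynomial of degree less than $m$ that interpolates $\theta$ at these nodes. The divided-difference formula for the interpolation error gives
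$$
\theta(z)-P(z)=\sum_{i=1}^n\frac{y_i^{m+1}}{\prod_l(1-z_ly_i)}\cdot\frac{\omega(z)}{1-zy_i}.
$$
In each summand, the first fraction lies in $[0,1]$. The coefficient of $z^j$ in $\omega$ has absolute value at most $\binom mj8^{j-m}$. Hence each coefficient of $\theta-P$ of degree less than $k$ has absolute value at most $n\,2^m8^{k-m}\le\eta/2$.

The absolute values of the coefficients of all the Lagrange basis polynomials sum to at most
$$
\sum_{l=0}^{m-1}\frac{2^{m-1}(8m)^{m-1}}{l!\,(m-1-l)!}=\frac{(32m)^{m-1}}{(m-1)!}\le100^m.
$$
It therefore suffices to estimate each $\theta(z_l)$ to error $\eta/(2\cdot100^m)$, interpolate, and return the first $k$ coefficients. By Theorem 12, this takes time $2^{O(k)}\operatorname{poly}(n/\eta)$. ∎
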